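# A short proof that the three notions of copious graph agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betti, Borovik, Finkel, Sturmfels and Zacovic proved that geometric, matroidal and algebraic copiousness of a graph are equivalent, and that they imply topological copiousness if the graph has a universal vertex. We give a short, self-contained proof. Its main step is the computation of one residue on a curve. We also show that the hypothesis of a universal vertex cannot be dropped.

## 1. Introduction

The scattering equations of Cachazo, He and Yuan [3] describe the critical points of $\sum s_{ij}\log(x_i-x_j)$ on the moduli space $\mathcal M_{0,n}$. Betti, Borovik, Finkel, Sturmfels and Zacovic [2] restrict this sum to the edges of a graph. They give four definitions of a *copious* graph, that is, a graph with enough edges for the equations to behave well. Their main theorem is the following.

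**Theorem** ([2, Theorem 1.3]). *For every graph, being geometrically, matroidally and algebraically copious are equivalent. If the graph has a universal vertex, each of these conditions implies that it is topologically copious.*

**The known proof.** The only earlier proof I know is the one in [2]. Its hard implication is from matroidal to geometric copiousness. The authors map $\mathcal M_{0,n}$ to a torus, take the closure of the image, and exclude critical points on the boundary by a dimension count. They then apply a structure theorem of Esterov [4, Theorem 1.11]: if a general invariant one-form has no zero on the smooth locus of a subvariety of a torus, then the subvariety is pulled back from a smaller torus. A one-parameter subgroup in the kernel of that projection gives a contradiction.

The statement about universal vertices is deduced in [2] from Varchenko's theorem on critical points and bounded regions [6], together with the unimodularity of graphic matroids.

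**What is new.** The proof below uses none of these tools, and assumes no result of [2].

- The hard implication follows by finding a single finite fibre (Lemma 2). No boundary analysis or structure theorem is needed.
- The algebraic condition follows from the fact that an ideal generated by linear forms is prime.
- The statement about universal vertices reduces to the fact that an affine-linear map with injective linear part is an embedding. It needs only one of the three matroidal conditions.

The only outside inputs are textbook facts: Baire's theorem, the fibre dimension theorem, smooth projective models of curves, and localization of prime ideals.

Section 5 is not part of the proof. It gives a copious graph on eight vertices that is not topologically copious. Whether such a graph exists is not decided in [2].

**Credit.** The cross-ratio map, formula (2) and the coordinates in Step 4 come from [2]. The statement of Lemma 2 is what [2] derives from Esterov's theorem. Taking residues to obtain integer relations from a relation among logarithmic forms is a classical device, used for example by Ax [1]. Sattelberger and van der Veer [5] use orders of vanishing along curves to study likelihood equations.

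## 2. Definitions and precise statement

Let $G$ be a simple graph on $\{1,\dots,n\}$, identified with its edge set. A vertex is *universal* if it is adjacent to all others. Let $U\subset\mathbb C^n$ be the set of points with distinct coordinates. For $x\in U$, let $S(x)$ be the $2n\times|G|$ matrix of the following linear system in $s\in\mathbb C^G$:

$$
\sum_{j:\,ij\in G}s_{ij}=0,\qquad \sum_{j:\,ij\in G}\frac{s_{ij}}{x_i-x_j}=0\qquad(i=1,\dots,n).\tag{1}
$$

The first group of equations, *momentum conservation*, defines the *kinematic space* $K\subseteq\mathbb C^G$. Put $r=\dim K$ and $\kappa=|G|-r$. For $n\le3$ we have $K=0$, so there are no parameters. We take $n\ge4$.

The *scattering matroid* is the column matroid of $S$ over the field $\mathbb C(x)$. We write $\operatorname{rank}S$ for its rank.

Let $X=\mathcal M_{0,n}$ be the space of points of $U$ up to Möbius transformations. It is smooth and irreducible of dimension $n-3$, and $U\to X$ is a surjective submersion.

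### The cross-ratio map

For $u\in K\cap\mathbb Z^G$ put

$$z^u=\prod_{ij\in G,\ i<j}(x_i-x_j)^{u_{ij}}.$$

A Möbius transformation $x\mapsto(\alpha x+\beta)/(\gamma x+\delta)$ of determinant one divides $x_i-x_j$ by $(\gamma x_i+\delta)(\gamma x_j+\delta)$. These factors cancel in $z^u$ by momentum conservation. So $z^u$ is a nowhere vanishing regular function on $X$.

Choose a basis $u_1,\dots,u_r$ of the lattice $K\cap\mathbb Z^G$, put $z_k=z^{u_k}$, and define

$$\varphi=(z_1,\dots,z_r):X\to(\mathbb C^*)^r.$$

A change of basis composes $\varphi$ with an automorphism of the torus. Write $s\in K$ as $s=\sum t_ku_k$. Then

$$
\omega_s:=\sum_{ij\in G}s_{ij}\,d\log(x_i-x_j)=\sum_{k=1}^r t_k\frac{dz_k}{z_k}\tag{2}
$$

is a one-form on $X$. System (1) says that $s\in K$ and $\omega_s(x)=0$. The image of the linear map $s\mapsto\omega_s(x)$ on $K$ is spanned by the covectors $dz_k$ at $x$. Hence

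$$
\operatorname{rank}S(x)=\kappa+\operatorname{rank}d\varphi_x.\tag{3}
$$

### The scattering correspondence

Let $\rho$ be the maximal rank of $d\varphi$, so that $\operatorname{rank}S=\kappa+\rho$. Let $X^\circ\subseteq X$ be the dense open set where this rank is attained. Put

$$V=\{(s,x)\in K\times X^\circ:\ \omega_s(x)=0\},$$

and let $\pi:V\to K$ be the projection. The variety $V$ is a vector bundle of rank $r-\rho$ over $X^\circ$, with fibres $\ker S(x)$. It is therefore smooth and irreducible, and

$$
\dim V=r+(n-3)-\rho.\tag{4}
$$

The projectivization $\mathbb P(V)$ is the *scattering correspondence* of [2], modulo Möbius transformations. The restriction to generic $x$ is part of the definition there; see the introduction, the proof of Proposition 4.1 and Example 4.12 in [2]. Shrinking $X^\circ$ replaces $V$ by a dense open subset and changes none of the conditions below.

### The four conditions

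These are Definitions 3.2, 3.8, 4.2 and 5.2 of [2].

**Geometrically copious (Geo).** The map $\mathbb P(V)\to X$ is dominant, and the map $\mathbb P(V)\to\mathbb P(K)$ is dominant and generically finite.

**Matroidally copious.** The following three conditions hold.

- **(M1)** $\operatorname{rank}S=\kappa+n-3$. By (3), this says $\rho=n-3$.
- **(M2)** The spaces $\ker S(x)$, for generic $x$, span $K$. That is, $\pi(V)$ spans $K$.
- **(M3)** Deleting any one column of $S$ does not lower its rank.

**Algebraically copious (Alg).** Let $I^{(0)}\subseteq\mathbb C[s,x]$ be generated by the left sides of (1) with denominators cleared. Call $g\in\mathbb C[s]$ *allowed* if it does not vanish identically on $K$. Put

$$I_G=\{f\in\mathbb C[s,x]:\ gqf\in I^{(0)}\text{ for some allowed }g\text{ and some }0\ne q\in\mathbb C[x]\}.$$

The condition is that $I_G$ is a proper prime ideal of codimension $\kappa+n-3$. (In [2] the same saturation is written after eliminating $\kappa$ of the variables $s_{ij}$.)

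**Topologically copious (Top).** The map $\varphi$ is an isomorphism onto a locally closed subvariety.

Finally, $G$ is *compatible* with momentum conservation if no coordinate $s_e$ vanishes identically on $K$.

**Theorem 1.** *Let $G$ be any graph on $n\ge4$ vertices.*

1. *(Geo), (Alg), and the conjunction of (M1) and (M2) are equivalent.*
2. *When they hold, (M3) holds if and only if $G$ is compatible.*
3. *If $G$ has a universal vertex, then (M1) is equivalent to (Top).*

This contains [2, Theorem 1.3]. Indeed, it is a standing convention of [2, Section 2] that all parameters $s_{ij}$ are nonzero. For a compatible graph this removes a proper closed subset of $K$, which affects none of the conditions. Parts 1 and 2 then give the three-way equivalence, and part 3 gives the last assertion.

For an incompatible graph the convention leaves no parameters, so the correspondence is empty and its ideal is the unit ideal. Such a graph also fails (M3), by Step 3 below. It is therefore copious in none of the three senses.

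## 3. The residue argument

**Lemma 2.** *If $\rho=n-3$ and $\pi(V)$ spans $K$, then $\pi$ is dominant.*

*Proof.* Since $\pi(V)$ spans $K$, each nontrivial equation $\sum m_kt_k=0$ with integer coefficients cuts out a proper subvariety of the irreducible variety $V$. By Baire's theorem, these countably many subvarieties do not cover $V$. So there is a point $s\in\pi(V)$ whose coordinates $t_1,\dots,t_r$ are linearly independent over $\mathbb Q$.

We claim that the fibre $\pi^{-1}(s)$ is finite. Otherwise $\omega_s$ vanishes at every point of some irreducible algebraic curve $C\subseteq X^\circ$. As $d\varphi$ is injective on $X^\circ$, some $z_\ell$ is nonconstant on $C$. So $z_\ell$ has a zero $p$ on the smooth projective model of $C$. The form $\omega_s$ pulls back to zero on this model. Taking the residue of (2) at $p$ gives

$$\sum_{k=1}^r t_k\operatorname{ord}_p(z_k)=0,\qquad\text{with }\operatorname{ord}_p(z_\ell)>0.$$

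This contradicts the choice of $s$, and proves the claim.

Every nonempty fibre of $\pi$ has dimension at least $\dim V-\dim\overline{\pi(V)}$. Hence $\dim\overline{\pi(V)}\ge\dim V$, and $\dim V=r$ by (4). ∎

## 4. Proof of Theorem 1

Consider the condition

$$
\rho=n-3\quad\text{and}\quad\pi\text{ is dominant}.\tag{$*$}
$$

By Lemma 2, (M1) and (M2) imply $(*)$. The converse holds because a dense subset of $K$ spans $K$. So Steps 1 and 2 will prove part 1.

**Step 1: (Geo) is equivalent to $(*)$.** If (Geo) holds, then $\pi$ is dominant and $\dim V=r$. So $\rho=n-3$ by (4).

Conversely, assume $(*)$. Then $r\ge\rho\ge1$, so dominance of $\pi$ forces the bundle $V$ to have positive rank. Thus $\mathbb P(V)$ maps onto $X^\circ$. The map $\mathbb P(V)\to\mathbb P(K)$ is a dominant map between irreducible varieties of dimension $r-1$, so it is generically finite.

**Step 2: (Alg) is equivalent to $(*)$.** The extension of $I^{(0)}$ to $\mathbb C(x)[s]$ is generated by the linear forms (1). It is therefore prime of codimension $\kappa+\rho$. Since $\mathbb C(x)[s]$ is a localization of $\mathbb C[s,x]$, the contraction

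$$P=\{f\in\mathbb C[s,x]:\ qf\in I^{(0)}\text{ for some }0\ne q\in\mathbb C[x]\}$$

is also prime of codimension $\kappa+\rho$. By definition, $f\in I_G$ if and only if $gf\in P$ for some allowed $g$. So $I_G=P$ if $P$ contains no allowed polynomial, and $I_G$ is the unit ideal otherwise.

Gaussian elimination gives the general solution of (1) as $s=B(x)w$, with free variables $w$. This is valid over $\mathbb C(x)$, and also at every $x$ in a dense open set. Hence, for $g\in\mathbb C[s]$,

$$g\in P\iff g(B(x)w)\equiv0\iff g\text{ vanishes on }\pi(V).$$

Thus $I_G$ is proper exactly when $\pi$ is dominant. In that case it is prime of codimension $\kappa+\rho$, which proves the equivalence.

**Step 3: part 2.** Deleting column $e$ lowers the rank exactly when that column occurs in no linear dependence, that is, when $s_e$ vanishes on $V$. This certainly happens if $s_e$ vanishes on $K$. If $\pi$ is dominant, it happens only then.

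**Step 4: part 3.** Let the vertex $n$ be universal, and let $H$ be the graph obtained by deleting it. Momentum conservation is equivalent to

$$s_{in}=-\sum_{j:\,ij\in H}s_{ij}\quad(i<n),\qquad\sum_{ij\in H}s_{ij}=0.$$

If $H$ has no edges, then $r=0$ and both (M1) and (Top) fail. Otherwise we may assume $12\in H$. Restriction to $H$ identifies $K\cap\mathbb Z^G$ with the lattice of vectors in $\mathbb Z^H$ with sum zero. Choose its basis $e_{ij}-e_{12}$, for $ij\in H\setminus\{12\}$.

The normalization $(x_1,x_2,x_n)=(0,1,\infty)$ identifies $X$ with an open subset of $\mathbb C^{n-3}$. Since $\sum_iu_{in}=0$, the product of the factors of $z^u$ that contain $x_n$ tends to $1$ as $x_n\to\infty$. Therefore

$$\varphi(x)=(x_j-x_i)_{ij\in H\setminus\{12\},\ i<j}.$$

This is the restriction of an affine-linear map $\mathbb C^{n-3}\to\mathbb C^r$, whose linear part has rank $\rho$. If $\rho=n-3$, that map is a closed embedding, so its restriction to the open set $X$ satisfies (Top). Conversely, (Top) forces $\rho=n-3$. ∎

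## 5. The universal vertex is needed

**Proposition 3.** *Let $G$ consist of two disjoint copies of $K_4$ joined by a perfect matching. Then $G$ is geometrically, matroidally and algebraically copious, but $\varphi$ is not injective.*

*Proof.* Write $a_1,\dots,a_4$ and $b_1,\dots,b_4$ for the coordinates on the two cliques, with $a_i$ matched to $b_i$.

*The map $\varphi$ is not injective.* Fix $a=(1,3,5,7)$ and put $b=ca$. For $u\in K\cap\mathbb Z^G$, let $N$ be the sum of the entries of $u$ on the second clique. By momentum conservation, the entries on the matching sum to $-2N$. As a function of $c$, therefore,

$$z^u=\text{const}\cdot\left(\frac{c}{(1-c)^2}\right)^{N}.$$

This is invariant under $c\mapsto1/c$. So $c=2$ and $c=1/2$ give points of $\mathcal M_{0,8}$ with the same image. These points are distinct, because a Möbius transformation fixing all $a_i$ is the identity.

*One clique.* For $K_4$, Step 4 gives $r=2$ and $\varphi=(x_3,x_3-1)$. By (3), its matrix $S(a)$ has rank $5$. Its kernels are the lines $t_1/x_3+t_2/(x_3-1)=0$, and these span the kinematic plane of $K_4$.

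For arbitrary edge weights on $K_4$, let $m_i$ and $f_i$ be the two left sides of (1) at vertex $i$. A polynomial $v$ of degree at most two satisfies

$$\frac{v(a_i)-v(a_j)}{a_i-a_j}=\frac{v'(a_i)+v'(a_j)}2.$$

Hence

$$
\sum_i v(a_i)f_i=\frac12\sum_i v'(a_i)m_i.\tag{5}
$$

Taking $v=1,x,x^2$ gives three independent conditions on $(m,f)\in\mathbb C^8$. They therefore cut out exactly the five-dimensional image of $S(a)$.

*The graph $G$ satisfies (M1).* Write the weights on the matching as $s_i=(a_i-b_i)w_i$. By (5), they can be extended to the first clique, so that (1) holds at its vertices, if and only if

$$
\sum_iw_i=\sum_i(a_i+b_i)w_i=\sum_ia_ib_iw_i=0.\tag{6}
$$

By symmetry, the second clique imposes the same conditions. For generic $(a,b)$, no three of the four points $(a_i+b_i,\,a_ib_i)$ are collinear. So the solutions of (6) form a line, spanned by a vector with all $w_i\ne0$.

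Each clique contributes one more dimension to the kernel. Thus $\operatorname{rank}S=16-3=13$. Momentum conservation has rank four on each clique, so $\kappa=8$ and $\kappa+n-3=13$.

*The graph $G$ satisfies (M2).* The span of the generic kernels contains the kinematic planes of both cliques. So it contains every element of $K$ whose matching weights vanish.

Interchanging $a_i$ and $b_i$ for a single $i$ preserves (6). For the same $w$, it changes the sign of $s_i$ and of no other matching weight. The difference of two corresponding kernel vectors has $s_i$ as its only nonzero matching weight. Doing this for each $i$ shows that the span is all of $K$.

Finally, every edge lies on a $4$-cycle, and alternating signs on that cycle give an element of $K$. So $G$ is compatible, and Theorem 1 completes the proof. ∎

## References

1. J. Ax, *On Schanuel's conjectures*, Ann. of Math. 93 (1971), 252–268.
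2. B. Betti, V. Borovik, B. Finkel, B. Sturmfels and B. Zacovic, *Graphical scattering equations*, arXiv:2511.07316. Numbering refers to the revised version.
3. F. Cachazo, S. He and E. Y. Yuan, *Scattering equations and Kawai–Lewellen–Tye orthogonality*, Phys. Rev. D 90 (2014), 065001.
4. A. Esterov, *Gauss–Bonnet for CSM classes of very affine manifolds, and tropical isotopies*, arXiv:2408.06270. The theorem number is the one cited in [2].
5. A.-L. Sattelberger and R. van der Veer, *Maximum likelihood estimation from a tropical and a Bernstein–Sato perspective*, arXiv:2101.03570.
6. A. Varchenko, *Critical points of the product of powers of linear functions and families of bases of singular vectors*, Compositio Math. 97 (1995), 385–401.
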